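# HYPERBOLIC CHAOS AND GLOBAL INVERSE SYNCHRONIZATION IN BIDIRECTIONALLY COUPLED VARIABLE MULTIPLE TIME DELAY SYSTEMS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that an arbitrarily small modulation of suitably chosen time delays creates a uniformly hyperbolic chaotic attractor on the inverse synchronization manifold of two bidirectionally coupled Ikeda systems. The coupling, non-linear or linear of suitable sign, may be arbitrarily weak. For loop gains between 1 and 4.603… the systems synchronize exponentially from every initial state.

## I. INTRODUCTION

Synchronization of chaos [1] underlies chaos-based communication, and delay differential equations [2] are a standard source of the chaotic carriers. Two properties are needed in such a scheme. The synchronized state should be attracting, and the motion in it should remain chaotic under small changes of the system.

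In inverse synchronization the outputs satisfy $x=-y$. Sufficient stability conditions for fixed delays were obtained in [3,4]. Related Krasovskii-Lyapunov conditions for synchronization with variable delays or coefficients were given in [5]. Shahverdiev [6] studied bidirectionally coupled Ikeda systems with several modulated delays. He conjectured that matched parameters can give inverse chaos synchronization, and supported this by simulations at weak coupling, where the condition of [3] fails. Modulated delays were later found to produce laminar chaos, whose synchronization has also been studied [7]. In these works the evidence for chaos is numerical or heuristic.

Chaotic invariant sets have been established for delay equations with sine-like feedback and, with computer assistance, for the Mackey-Glass equation [8]. Such sets need not be attracting. A uniformly hyperbolic attractor, such as that of Plykin [9], attracts an open set of states and survives perturbations. Kuznetsov and co-workers designed modulated flows and delay systems with such attractors and tested them numerically [10].

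In this paper we prove that the model of [6] can have a hyperbolic attractor on a globally attracting inverse synchronization manifold. To our knowledge this is the first proof of inverse chaos synchronization in this model. It requires no lower bound on the coupling strength or on the modulation amplitude.

## II. SYSTEM MODEL

Consider two Ikeda systems with matched parameters,

$$\dot x=-\alpha x-m_1\sin x(t-\tau_1)-m_2\sin x(t-\tau_2)+K\sin y(t-\tau_3)+ky,\tag{1}$$

$$\dot y=-\alpha y-m_1\sin y(t-\tau_1)-m_2\sin y(t-\tau_2)+K\sin x(t-\tau_3)+kx.\tag{2}$$

Here $\alpha>|k|$ is the relaxation coefficient, $m_{1,2}\ge0$ are the feedback strengths, and $m=m_1+m_2$. Non-linear coupling corresponds to $k=0$ and linear coupling to $K=0$. The feedback delays $\tau_{1,2}(t)$ and the time of flight $\tau_3(t)$ are continuous and vary around constants $\tau_{0j}>0$. We fix $h>\max\tau_{0j}$ and use the phase space $C^1([-h,0],\mathbb R^2)$.

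Put $u=(x-y)/2$, $v=(x+y)/2$, $a_\pm=\alpha\pm k$ and $(M_1^\pm,M_2^\pm,M_3^\pm)=(m_1,m_2,\pm K)$. Then

$$\begin{aligned}\dot u&=-a_+u-\sum_jM_j^+(\cos v\,\sin u)(t-\tau_j),\\ \dot v&=-a_-v-\sum_jM_j^-(\cos u\,\sin v)(t-\tau_j).\end{aligned}\tag{3}$$

Inverse synchronization is the invariant regime $v=0$. The stability condition used in [3,6] has the form

$$\alpha>m+|K|+|k|.\tag{4}$$

Under (4), Halanay's inequality [11], applied to $\max(|x|,|y|)$, shows that every solution tends to zero. Chaos synchronization therefore has to be proved where (4) fails.

We replace (4) by conditions on the functions

$$D_\pm(\lambda)=\lambda+a_\pm+\sum_jM_j^\pm e^{-\lambda\tau_{0j}},\qquad G_\pm(\nu)=\frac{D_\pm(i\nu)}{a_\pm+i\nu}-1.$$

Let $\mu_*=-1/\min_x(\sin x/x)=4.603\ldots$

**(H)** $D_+$ has simple roots $\pm i\omega$, $\omega>0$. All its other roots and all roots of $D_-$ have negative real parts. Moreover,

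$$c=c_r+ic_i=\frac{a_++i\omega}{2D_+'(i\omega)}\quad\text{has } c_r>0,\ c_i>0.$$

**(P)** For some $\kappa>1/\mu_*$, some real $q$ and all real $\nu$,

$$\Pi_\pm(\nu)=\operatorname{Re}\big[(1+G_\pm)(1-\kappa\overline{G_\pm})+iq\nu G_\pm\big]\ge0.$$

**Theorem 1.** Assume (H). For every integer $l\ge0$ there is a smooth periodic function $\rho$, arbitrarily small in the $C^l$ norm, such that the delays $\tau_j=\tau_{0j}+\rho(t)$ have the following properties.

(a) The period map of (1)-(2) has a uniformly hyperbolic attractor, conjugate to a Plykin attractor and contained in $x=-y$.

(b) There is a nonempty open set of initial histories for which the largest Lyapunov exponent is positive, $x$ does not decay, and $x+y\to0$ exponentially. This remains true after any sufficiently small uniform perturbation of the three delays, periodic or not.

(c) If (P) also holds, then $x+y\to0$ exponentially for every initial history. This is true for all delays uniformly close enough to $\tau_{0j}$.

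Alternatively, $\rho$ can be a constant plus two sinusoids. Then (c) holds, and (a) and (b) are replaced by the existence of a Smale horseshoe in $x=-y$.

The next statement shows when the hypotheses can be met. Let $\mu=(m+K)/(\alpha+k)$ be the loop gain.

**Theorem 2.** (i) Let $\mu>1$. Suppose that either $k=0$ and $0<K<m+\alpha$, or $K=0$ and $-\alpha<k<0$. Let all $\tau_{0j}$ equal

$$\tau_H=\frac{\arccos(-1/\mu)}{a_+\sqrt{\mu^2-1}}.\tag{5}$$

Then (H) holds. If $\mu<\mu_*$, then (P) holds too.

(ii) Let $k=0$ and $1<m/\alpha<\mu_*$, and evaluate $\tau_H,\omega,c$ at $K=0$. Take any time of flight $\tau_{03}>0$ with $\chi=\operatorname{Re}(ce^{-i\omega(\tau_{03}-\tau_H)})\ne0$. For all sufficiently small $K$ with $K\chi>0$, and all sufficiently small differences $\tau_{02}-\tau_{01}$, there is $\tau_{01}$ near $\tau_H$ for which (H) and (P) hold.

For weak non-linear coupling the range in (i) is nearly optimal. If $\mu<1$, then (4) holds. If $K>m+\alpha$ or $m-K\ge\mu_*\alpha$, there is an equilibrium $x=y\ne0$, which prevents global inverse synchronization for any delays.

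## III. ANALYTICAL DERIVATIONS

We first prove synchronization, then construct the chaotic motion, and finally verify (H) and (P). The letter $C$ denotes constants.

### Stability of the synchronization regime

Suppose that $|u|$, $|v|$ and $|\tau_j-\tau_{0j}|$ are at most $\delta$ for $t\ge t_0-2h$. By (3), $|\dot v(t)|\le C\max_{[t-h,t]}|v|$. Hence

$$\dot v=-a_-v-\sum_jM_j^-v(t-\tau_{0j})+g(t),\qquad |g(t)|\le C\delta\max_{[t-2h,t]}|v|.$$

By (H), the fundamental solution of the linear part is $O(e^{-2\gamma t})$ for some $\gamma>0$ [2]. Let $N(t)$ be the maximum of $e^{\gamma(s-t_0)}|v(s)|$ over $[t_0-2h,t]$. Variation of constants gives $N(t)\le CN(t_0)+C\delta N(t)$. For a fixed small $\delta$ it follows that

$$|v(t)|\le Ce^{-\gamma(t-t_0)}\max_{[t_0-2h,t_0]}|v|.\tag{6}$$

To prove (c), we show that every solution enters the region where (6) applies. We use Popov's frequency method [11].

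Let $X=(x,y)$ be a solution with the constant delays $\tau_{0j}$ that is bounded on the whole real line. Put $\varphi=(\sin x,\sin y)$. In the basis $(1,\mp1)/\sqrt2$, $X$ is the response to $\varphi$ of two causal, exponentially stable filters with frequency responses $-G_\pm$. Let $\tilde\varphi$ equal $\varphi$ on $[-t_1,t_1]$ and zero elsewhere, and let $\tilde X$ be its response. By Parseval's identity and (P),

$$\int_{\mathbb R}\big[(\tilde X-\tilde\varphi)\cdot(\tilde\varphi+\kappa\tilde X)+q\tilde\varphi\cdot\dot{\tilde X}\big]dt=-\frac1{2\pi}\sum_\pm\int\Pi_\pm|\hat{\tilde\varphi}_\pm|^2d\nu\le0.$$

Outside $[-t_1,t_1]$ the integrand on the left is $\kappa|\tilde X|^2\ge0$. Inside, $X-\tilde X$ and its derivative are bounded by $Ce^{-(\alpha-|k|)(t+t_1)}\sup_{s\le-t_1}|\varphi(s)|$. Therefore

$$\int_{-t_1}^{t_1}[H(x)+H(y)]\,dt+q\big[2-\cos x-\cos y\big]_{-t_1}^{t_1}\le C\sup_{s\le-t_1}|\varphi(s)|,\tag{7}$$

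where $H(x)=(x-\sin x)(\sin x+\kappa x)$. Since $\kappa>1/\mu_*$, we have $H(x)>0$ for $x\ne0$.

By (7) the integral over $\mathbb R$ is finite. As $X$ is bounded and Lipschitz, $X\to0$ for $t\to\pm\infty$. Letting $t_1\to\infty$ in (7) now gives $X\equiv0$.

For variable delays, every solution eventually lies in a fixed ball and has a uniformly bounded derivative. Suppose there were solutions with $\limsup|X|\ge\delta$ and with delays tending uniformly to $\tau_{0j}$. Time shifts and the Arzelà-Ascoli theorem would give a nonzero bounded solution on $\mathbb R$ with constant delays, which is impossible. So for delays close to $\tau_{0j}$ every solution eventually satisfies (6). This proves (c).

The same argument shows that, under (P), all solutions decay in the absence of modulation. The chaos found below is thus created by the modulation.

### Amplitude equation

Take smooth functions $p$ (real) and $w$ (complex) on $[0,S]$, and set

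$$\rho(t)=\varepsilon p(\varepsilon t)+2\varepsilon\operatorname{Re}\big[w(\varepsilon t)e^{2i\omega t}\big],\qquad X=\sqrt\varepsilon\,U,\qquad T=S/\varepsilon.\tag{8}$$

By (H), a history of $U$ splits as $2\operatorname{Re}(\zeta e^{i\omega\theta})(1,-1)+W(\theta)$, with $W$ in the stable subspace of the linear constant-delay equation. Let $F$ be the time-$S$ map of

$$\frac{dz}{ds}=-2i\omega c\,p(s)z+d\,w(s)\bar z-c|z|^2z,\qquad d=\frac{i\omega(a_+-i\omega)}{D_+'(i\omega)}\ne0.\tag{9}$$

Equations of this type are familiar from forced Hopf bifurcations [12].

**Lemma 1.** On bounded sets of histories, the time-$T$ map differs from $(\zeta,W)\mapsto(e^{i\omega T}F(\zeta),0)$ by $O(\varepsilon)$, together with its first derivative.

*Proof.* As long as $U$ obeys a fixed bound, it is uniformly Lipschitz, and $\ddot U$ is bounded for $t\ge h$. Thus $U$ solves the linear constant-delay equation with a forcing $\varepsilon f$, where $f$ is bounded. The decomposed variation of constants formula [2] gives

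$$\|W(t)\|_\infty\le C_0e^{-\gamma_0t}\|W(0)\|_\infty+C\varepsilon,\qquad\dot\zeta=i\omega\zeta+\frac{\varepsilon f_u}{D_+'(i\omega)}.$$

Here $f_u=(f_x-f_y)/2$, and $C_0,\gamma_0>0$ depend only on the linear equation. Using the equation for $\dot U$, we also get $\|W(t)\|_{C^1}=O(\varepsilon+e^{-\gamma_0t})$ for $t\ge h$.

Put $z=e^{-i\omega t}\zeta$ and $E_j=ze^{i\omega(t-\tau_{0j})}$. Taylor expansion in the delay and in the amplitude gives

$$f_u=\sum_jM_j^+\Big[\frac{\rho}{\varepsilon}\,i\omega(E_j-\bar E_j)+\frac16(E_j+\bar E_j)^3\Big]+O(\varepsilon+e^{-\gamma_0t}).$$

The initial interval $t\le2h$ is absorbed in the error term.

Since $\sum_jM_j^+e^{-i\omega\tau_{0j}}=-(a_++i\omega)$, the terms proportional to $e^{i\omega t}$ yield (9) with $s=\varepsilon t$. The other terms in $\dot z$ have the form $\varepsilon e^{2in\omega t}g_n(z,\varepsilon t)$, with $n\ne0$ and $g_n$ smooth. Integration by parts shows that their integrals over $[0,t]$, $t\le T$, are $O(\varepsilon)$. The error term also contributes $O(\varepsilon)$.

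By Gronwall's inequality, $z$ stays within $O(\varepsilon)$ of the solution of (9). That solution is bounded because $c_r>0$. So for small $\varepsilon$ the assumed bound on $U$, chosen large enough, is never reached.

The variational equation has the same linear part. Its forcing is obtained by replacing $\dot U$ with $\dot V$ and $U^3/6$ with $U^2V/2$. The same estimates apply, uniformly for $\|V_0\|_{C^1}\le1$, and its average is the variational equation of (9). ∎

### Maps generated by the modulation

Identify $\mathbb C$ with $\mathbb R^2$. Let $\mathcal S$ be the closure of the set of all maps $F$, for all $S>0$ and all $p,w$ supported inside $(0,S)$. The closure is taken under convergence of all derivatives on compact sets. Concatenation of modulations makes $\mathcal S$ a semigroup. Let $\mathcal S_n$ consist of the rescaled maps $\xi\mapsto n[F(1+\xi/n)-1]$, $F\in\mathcal S$.

Call a map *attainable* if, on each compact subset of its domain, its $C^1$ distance from $\mathcal S_n$ tends to zero as $n\to\infty$. Compositions and $C^1$ limits of attainable maps are attainable.

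**Lemma 2.** Every smooth orientation-preserving embedding of a closed disc in the plane is attainable.

The idea of obtaining arbitrary dynamics by rescaling goes back to Ruelle and Takens and was developed by Turaev [13]. Generating polynomial vector fields by brackets is known from complex analysis and control theory [14]. The difficulty here is that only the linear terms of (9) are controlled, while the cubic term is dissipative and cannot be reversed.

*Proof. Step 1: linear parts.* Short strong pulses of $w$ give, in the limit, the exponential of any symmetric traceless matrix. These generate $SL(2,\mathbb R)$. Pulses of $p$ give the maps $z\mapsto e^{-2i\omega cp_0}z$, which have arbitrary positive determinant since $c_i\ne0$. Hence $\mathcal S$ contains $GL^+(2,\mathbb R)$.

Let $\mathcal G$ be the semigroup of 2-jets at $z=1$ of those maps in $\mathcal S$ that fix this point and have positive Jacobian there. In the coordinate $\xi=z-1$, write a jet as $g=L\circ(\mathrm{id}+Q_g)$, with $L$ linear and $Q_g$ homogeneous quadratic. The matrices

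$$B=\begin{pmatrix}1&b_1\\0&b_2\end{pmatrix},\qquad b_2>0,$$

belong to $\mathcal G$, with $Q_B=0$.

Let $\Phi_s$ be the flow of (9) with $p=w=0$. Then

$$\Phi_s(z)/\Phi_s(1)=z-cs(|z|^2-1)z+O(s^2).$$

Fix a small $s>0$ and denote the jet of this map by $g_0\in\mathcal G$. Its linear part has lower-left entry $-2c_is+O(s^2)\ne0$. Its quadratic part satisfies

$$\operatorname{div}Q_{g_0}=-8c_rs\,\xi_1+O(s^2)\not\equiv0,\qquad Q_{g_0}(1)=-3cs+O(s^2)\notin\mathbb R.\tag{10}$$

Multiplying the linear part of $g_0$ on both sides by matrices $B$, we first make it antidiagonal and then make it a rotation by $\pm\pi/2$. This rotation has finite order and, with the matrices $B$, generates $GL^+(2,\mathbb R)$. So every $L\in GL^+(2,\mathbb R)$ is the linear part of a jet in $\mathcal G$.

*Step 2: quadratic parts.* Let $\mathcal V$ be the closed convex cone generated by all $Q$ with $\mathrm{id}+Q\in\mathcal G$. Write $L\cdot Q=L\circ Q\circ L^{-1}$. If $g,g'\in\mathcal G$ have linear parts $L,L^{-1}$, then

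$$g\circ(\mathrm{id}+Q)^n\circ g'=\mathrm{id}+Q_{gg'}+nL\cdot Q.$$

Dividing the quadratic part by $n$ and letting $n\to\infty$ shows that $\mathcal V$ is invariant under $GL^+(2,\mathbb R)$. Since $(-I)\cdot Q=-Q$, it is a linear subspace.

The quadratic vector fields split into two inequivalent irreducible representations of $SL(2,\mathbb R)$. One consists of the divergence-free fields, and the other of the fields $\ell(\xi)\xi$ with $\ell$ a real linear form. Suppose that $\mathcal V$ is proper. Then it lies in one of these subspaces. Let $\pi$ be the projection onto the other.

For jets $g,g'$ with linear parts $L,L'$ we have

$$\pi Q_{gg'}=L'^{-1}\cdot\pi Q_g+\pi Q_{g'}.$$

The left side vanishes when $L'=L^{-1}$. Hence $\pi Q_g$ depends only on $L$, and we denote it by $\Gamma(L)$. Evaluating $\Gamma$ on $L(-I)=(-I)L$ gives

$$2\Gamma(L)=\Gamma(-I)-L^{-1}\cdot\Gamma(-I).$$

As $\Gamma(B)=0$, the field $\Gamma(-I)$ is invariant under all $B$. Invariance under the diagonal ones leaves only the combinations of $\xi_1^2\partial_1$ and $\xi_1\xi_2\partial_2$. No nonzero combination commutes with $\xi_2\partial_1$, so $\Gamma\equiv0$. But by (10), $Q_{g_0}$ lies in neither irreducible subspace. This contradiction shows that $\mathcal V$ contains all quadratic fields.

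*Step 3: flows.* Multiplication of $z$ by $1+\xi_0/n$ shows that translations are attainable. By Step 1, so are all maps in $GL^+(2,\mathbb R)$.

If $F\in\mathcal S$ has the jet $\mathrm{id}+Q$, its rescaling is $\xi+Q(\xi)/n+O(n^{-2})$. This is an Euler step, so its $\lfloor ns\rfloor$-th iterate converges in $C^1$ to the time-$s$ flow of $Q$, on compact sets where that flow exists. By Step 2 and the product formula for flows, all quadratic flows are attainable in both time directions.

By the product and commutator formulas, the polynomial fields whose flows are attainable in both directions form a Lie algebra. It is invariant under rotations. The identities

$$[\xi_1^2\partial_1,\xi_1^j\partial_2]=j\xi_1^{j+1}\partial_2,\qquad[\xi_1^j\partial_2,\xi_2^2\partial_2]=2\xi_1^j\xi_2\partial_2$$

show that it contains all $\xi_1^j\partial_2$ and $\xi_1^j\xi_2\partial_2$. Powers of linear forms span the polynomials. So the rotations of the first family span all divergence-free polynomial fields, and those of the second supply all divergences. The algebra therefore contains every polynomial field.

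Finally, an orientation-preserving embedding of a disc is isotopic to the inclusion, and so is the time-one map of a time-dependent field. Approximating that field by polynomial fields, piecewise constant in time, completes the proof. ∎

### Hyperbolic chaos

We use two known results.

First, there is an orientation-preserving smooth diffeomorphism $f$ of the sphere with a Plykin attractor $\Lambda$ and a fixed source at infinity. The set $\Lambda$ is transitive and uniformly hyperbolic, has positive entropy, and persists up to conjugacy under $C^1$-small perturbations [9].

Second, let $f$ be any smooth diffeomorphism of the sphere, and let $W$ range over the unit ball of a Banach space. Every map sufficiently $C^1$-close to $P_0(\xi,W)=(f(\xi),0)$ has a normally attracting invariant $C^1$ graph over the sphere. On this graph it acts as a diffeomorphism $C^1$-close to $f$. This is a special case of the persistence of normally hyperbolic manifolds for non-invertible maps [15].

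Take a disc that contains $\Lambda$ and is mapped by $f$ into its interior. By Lemma 2, choose a large $n$, and then $S,p,w$, so that the rescaled map $F$ is close to $f$ on a slightly larger disc. Extend $p,w$ periodically, and take $\varepsilon$ small with $\omega S/\varepsilon\in2\pi\mathbb Z$. Then $\rho$ in (8) is $T$-periodic and is $O(\varepsilon)$ in $C^l$.

By Lemma 1, the period map in the coordinates $\xi=n(\zeta-1)$, $W$ is as $C^1$-close to $P_0$ as we wish. Cutting off their difference outside the smaller disc and applying the two results gives the hyperbolic attractor. Its solutions exist on the whole real line and are $O(\sqrt\varepsilon)$. Letting $t_0\to-\infty$ in (6) shows that $v\equiv0$ on it. This proves (a).

For (b), choose a compact neighbourhood $\mathcal N$ of $\Lambda$ with $f(\mathcal N)\subset\operatorname{int}\mathcal N$. If $\mathcal N$ is small, it carries a continuous unstable cone field that $Df$ maps strictly into itself and expands in an adapted norm [9]. Every map sufficiently $C^1$-close to $P_0$ then preserves both $\mathcal N\times\{\|W\|\le1\}$ and the cones

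$$\{(\delta\xi,\delta W):\ \delta\xi\text{ in the unstable cone},\ \|\delta W\|\le|\delta\xi|\}.$$

In these cones it multiplies $|\delta\xi|$ by at least a fixed number $\lambda_1>1$. The same holds along any sequence of such maps.

Now perturb the delays uniformly by at most $\delta'$. Solutions and variations with $C^1$ initial data are Lipschitz. By Gronwall's inequality, the evolution map over each period and its derivative therefore change by $O(\delta')$. For small $\delta'$, every solution starting in the above set has Lyapunov exponent at least $T^{-1}\ln\lambda_1$. It remains $O(\sqrt\varepsilon)$, so (6) applies. It does not decay, since $\zeta$ is near 1 at all multiples of $T$. This proves (b).

### Sinusoidal modulation

Take $p=p_0+\eta^3\cos\eta s$ and $w=(i/d)e^{2i\Omega s}$, with $\eta>0$ small. Since $c_i\ne0$, for any real $\beta$ we can choose real $p_0,\Omega$ such that

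$$-2i\omega cp_0-i\Omega=\eta^2\beta+i(\eta^2-1).$$

We use the standard scaling near a double zero eigenvalue [12], namely $z=e^{i\Omega s}(\eta\xi_1+i\eta^2\xi_2)$ and $\vartheta=\eta s$. Up to $O(\eta^2)$, equation (9) becomes

$$\begin{aligned}\xi_1'&=2\xi_2+\eta(\beta\xi_1-c_r\xi_1^3),\\ \xi_2'&=\xi_1-c_i\xi_1^3+\eta(\beta\xi_2-c_r\xi_1^2\xi_2-2\omega c_r\xi_1\cos\vartheta).\end{aligned}$$

At $\eta=0$ there is a homoclinic loop $\xi_1=\sqrt{2/c_i}\operatorname{sech}(\sqrt2\vartheta)$. Up to sign, the autonomous part of its Melnikov function is the integral of $2\beta-4c_r\xi_1^2$ over the interior of the loop. Choose $\beta$ to make this zero. What remains is

$$-\omega c_r\sin\vartheta_0\int_{\mathbb R}\xi_1^2(\vartheta)\cos\vartheta\,d\vartheta.$$

The Fourier transform of $\operatorname{sech}^2$ is positive, so this function has simple zeros. By the Melnikov and Smale-Birkhoff theorems [12], the period map of the planar system has a horseshoe for small $\eta$.

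Fix such an $\eta$, put $S=2\pi/\eta$, and let $\varepsilon\to0$ with $(\omega/\varepsilon+\Omega)S\in2\pi\mathbb Z$. Then $\rho$ is periodic and is a constant plus two sinusoids, and $e^{i\omega T}F$ is the planar period map just considered. Extend it from a large disc to a diffeomorphism of the sphere. Lemma 1 and the invariant graph transfer the horseshoe to (1)-(2), and (6) places it in $x=-y$. Theorem 1 is proved.

### Verification of the conditions

Rescale time so that $a_+=1$, and write $\tau=\tau_H$.

For $b>0$, all roots of $\lambda+b+Ne^{-\lambda\tau}$ have negative real parts if $-b<N\le b$, or if $N>b$ and $\tau<\arccos(-b/N)/\sqrt{N^2-b^2}$. At this threshold the only exceptions are the simple roots $\pm i\sqrt{N^2-b^2}$ [2]. The threshold increases with $b$ and decreases with $N$. This gives the spectral part of (H) in both cases of Theorem 2(i), with $\omega=\sqrt{\mu^2-1}$. Also $1/(2c)=\tau+(1-i\omega)/\mu^2$, so $c_r,c_i>0$.

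For (P), take

$$\kappa=\frac1\mu,\qquad q=\frac{(1+\kappa)c_i}{\omega c_r},\qquad r=\mu q=\frac{\mu+1}{\mu^2\tau+1}.\tag{11}$$

Since $\omega\tau=\pi/2+\arcsin\kappa$ exceeds both $1$ and $\kappa+\kappa^2$, we have $0<r<\min(1,\omega)$. It suffices to consider $\nu>0$. Note that

$$\Pi_\pm=\operatorname{Re}\big[(1+\kappa+iq\nu)(1+G_\pm)\big]-\kappa|1+G_\pm|^2.\tag{12}$$

To first order near $\omega$ we have $1+G_+=i(\nu-\omega)/(2c)$, while $1+\kappa+iq\omega=(1+\kappa)c/c_r$. Thus $\Pi_+(\omega)=\Pi_+'(\omega)=0$.

Put $\sigma=\nu\tau/2$, $Y=\nu\cot\sigma$ and $Z=\nu^2+Y^2$. Direct substitution gives $(1+\nu^2)\Pi_+=\Psi\sin^2\sigma$, where

$$\Psi=(1-r)Z+2rY^2-2(\mu-1-r)Y-2(\mu-1).$$

On $0<\sigma<\pi$, $Y$ decreases from $2/\tau$ to $-\infty$ and equals $\mu-1$ at $\nu=\omega$. On this interval

$$\frac{dZ}{dY}=-\frac4\tau\,\frac{(1-\sigma\cot\sigma)/\sigma^2}{2\int_0^1(\sin(\sigma s)/\sigma)^2\,ds}.$$

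The numerator has positive Taylor coefficients in $\sigma^2$, and the denominator decreases. Hence $Z$ is convex in $Y$, and $\Psi\ge2r(Y-\mu+1)^2$.

Now let $\sigma\ge\pi$. If $\sin\sigma=0$, then $(1+\nu^2)\Pi_+=(1+r)\nu^2>0$. Otherwise regard $\Psi$ as a function of $Y$ and $\nu$. It increases with $\nu$, and it increases with $Y$ for $Y\ge\mu-1$. If $Y<2/\tau$, the same $Y$ occurs on the first interval at a smaller $\nu$, so $\Psi>0$. If $Y\ge2/\tau$, comparison with $(Y,\nu)=(\mu-1,\omega)$ gives $\Psi>0$. Thus $\Pi_+>0$ except at $0$ and at the nondegenerate minima $\pm\omega$.

First consider non-linear coupling. Here $G_-$ is $G_+$ multiplied by $(m-K)/(m+K)\in(-\kappa,1)$. The expression in (P) is concave in this factor, so it remains to check the value $-\kappa$. For that value,

$$\frac{(1+\nu^2)\Pi_-}{\sin^2\sigma}=(1+q)\nu^2+(1-q)Y^2+2(1-\kappa-q)Y+2(1-\kappa).$$

The last three terms have discriminant $4\kappa^2(r^2-\omega^2)<0$. So $\Pi_-\ge0$.

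Next consider linear coupling, where $b=a_->1$. Put $R=\sqrt{b^2+\nu^2}$, $\theta_b=\nu\tau+\arctan(\nu/b)$ and $Ae^{i\psi}=\mu-1+ir\nu$ with $0<\psi<\pi/2$. Then

$$R\,\Pi_-=R-\mu/R+A\cos(\theta_b-\psi),\tag{13}$$

and $b=1$ gives $\Pi_+$. For $\nu\le\omega$ we have $\partial_b(R^2\Pi_-)=2b+(\mu-1)\cos\nu\tau+r\nu\sin\nu\tau>0$, so $\Pi_-\ge0$.

For $\nu>\omega$ we have $\theta_1\ge\theta_b>\psi$. If $\theta_1-\psi\le\pi$, both parts of (13) are at least their values at $b=1$. Otherwise $\theta_1-\psi=\pi$ at some $\nu_1\in(\omega,\nu)$. There $\Pi_+\ge0$ gives $R-\mu/R\ge A$ for $b=1$. This inequality persists for larger $\nu$, because $(R-\mu/R)/\nu=(\nu/R)[1-(\mu-1)/\nu^2]$ increases and $A/\nu$ decreases. It also persists for larger $b$. So again $\Pi_-\ge0$. Since $\mu<\mu_*$ means $\kappa>1/\mu_*$, part (i) is proved.

For (ii), let $\lambda_\pm$ be the roots of $D_\pm$ near $i\omega$. At $K=0$, their derivative under a common shift of the feedback delays is $-2i\omega c$, which has positive real part. Also $\partial_K\operatorname{Re}\lambda_\pm=\pm2\chi/m$. The implicit function theorem gives $\tau_{01}$ such that

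$$\operatorname{Re}\lambda_+=0,\qquad\operatorname{Re}\lambda_-=-\frac{4K\chi}{m}(1+o(1))<0.$$

The rest of (H) follows by continuity.

Keep the formula for $q$ in (11), and fix $\kappa>1/\mu_*$ slightly below $1/\mu$. At $K=0$, the function $\Pi_+$ is affine in $\kappa$, keeps its double zeros at $\pm\omega$, and has $\Pi_+(0)=(1+\mu)(1-\kappa\mu)$. It is therefore strongly convex near $\pm\omega$ and bounded below by a positive constant elsewhere. Both properties persist for $\Pi_\pm$ under small parameter changes. For large $\nu$ this follows from $\Pi_\pm\ge1-q(m+|K|)-O(1/\nu)$.

With $q$ computed from the perturbed $c$ and $\omega$, $\Pi_+$ again has double zeros, so $\Pi_+\ge0$. At $\nu=\operatorname{Im}\lambda_-$, formula (12) gives

$$\Pi_-=\frac{1+\kappa}{2c_r}|\operatorname{Re}\lambda_-|(1+o(1)),\qquad\Pi_-'=O(K).$$

By strong convexity, the nearby minimum of $\Pi_-$ is below this value by at most $O(K^2)$, and so is positive. Theorem 2 is proved.

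As an example, take the non-linear coupling strengths of [6]: $\alpha=3$, $m_1=3.1$, $m_2=2.5$, $K=0.03$. Then $\mu\approx1.88$, formula (5) gives $\tau_H\approx0.448$, and all conclusions of Theorem 1 hold. For the solutions in (b), the variance of $x$ is bounded below and $x+y\to0$, so the cross-correlation coefficient is exactly $-1$.

For linear coupling with $\alpha=4$, $m_1=3.2$, $m_2=4.5$ and $k=-0.01$, the same holds with $\mu\approx1.93$ and $\tau_H\approx0.321$. The substitution $y\to-y$ reverses the sign of the coupling. For the value $k=+0.01$ used in [6], our construction therefore gives complete synchronization $x=y$.

## IV. CONCLUSIONS

We have proved inverse chaos synchronization in bidirectionally coupled Ikeda systems with variable delays, at arbitrarily weak coupling and arbitrarily small modulation. The chaos is uniformly hyperbolic and can be produced at any loop gain above 1. The synchronization is global for loop gains below $\mu_*$. Synchronization and a positive Lyapunov exponent both survive small fluctuations of the delays.

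The construction works near the oscillation threshold, so the amplitude and the Lyapunov exponent are small, and other synchronized attractors may coexist with the chaotic one. It does not decide the behaviour for the particular long, strongly modulated delays simulated in [6].
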